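\documentclass[reqno]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{que}{Question}

\numberwithin{equation}{section}

\def\J{\mathrel{\mathscr{J}}}
\def\D{\mathrel{\mathscr{D}}}
\def\R{\mathrel{\mathscr{R}}}
\def\L{\mathrel{\mathscr{L}}}
\def\sJ{\mathscr{J}}
\def\sD{\mathscr{D}}
\def\sR{\mathscr{R}}
\def\sL{\mathscr{L}}
\def\sH{\mathscr{H}}
\def\cE{\mathcal{E}}
\def\cA{\mathcal{A}}
\def\es{\varnothing}
\def\ig#1{\mathsf{IG}(#1)}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\bx{\mathbf{x}}
\def\Sch{Sch\"u\-tzen\-ber\-ger }

\begin{document}

\title[Free idempotent generated semigroups]%
{Free idempotent generated semigroups: \\ The word problem and structure via confluence}
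\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dolinka showed that the word problem for the free idempotent generated semigroup $\ig{\cE}$ over a finite biordered set amounts to intersecting cosets in direct products of its maximal subgroups, and that every \Sch group of $\ig{\cE}$ divides a maximal subgroup. We give a short proof of both statements, and of the accompanying decidability theorem, directly from the presentation. A single application of Newman's lemma yields a normal form, valid over every biordered set, and the coset description is this normal form written in coordinates. A count of factors which cannot decrease under multiplication then gives Green's relations and the \Sch groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two idempotents $e,f$ of a semigroup form a \emph{basic pair} if one of the products $ef,fe$ equals $e$ or $f$. Both products are then idempotent. The set $E$ of all idempotents, with multiplication restricted to basic pairs, is a \emph{biordered set} $\cE=(E,\cdot)$ in the sense of Nambooripad \cite{Na}. The \emph{free idempotent generated semigroup} over $\cE$ is
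$$
\ig{\cE}=\langle\, E \mid ef=e\cdot f \text{ for all basic pairs } \{e,f\}\,\rangle .
$$

Much of the work on these semigroups has concerned their maximal subgroups. Brittenham, Margolis and Meakin \cite{BMM} found one that is not free, and Gray and Ru\v skuc \cite{GR} proved that all groups occur. Dolinka, Gray and Ru\v skuc \cite{DGR} then characterised the words representing regular elements, and showed that for finite $\cE$ the word problem can be undecidable even if it is decidable in every maximal subgroup. Yang, Dolinka and Gould \cite{YDG} translated the word problem into a system of rational constraints over these subgroups.

Our subject is the next step, taken by Dolinka \cite{Do1}, whose main result on finite biordered sets has two parts. The first says that equality in $\ig{\cE}$ is determined by an iterated intersection of cosets, and hence is decidable under suitable Howson-type and coset intersection hypotheses \cite[Theorems 3.8--3.10]{Do1}. The second describes Green's relations by the same cosets and identifies each \Sch group with a quotient of a subgroup of a maximal subgroup \cite[Theorems 4.2 and 4.7]{Do1}. The proof is spread over three papers. It needs the regularity criterion of \cite{DGR}, which locates a special letter (a \emph{seed}) in a word; the analysis in \cite[Sections 3--5]{YDG} of how factorisations and their coordinates change under the defining relations; and a comparison of the positions of seeds in two factorisations of one word \cite[Proposition 4.1]{Do1}. The later account in \cite{Do2} streamlines the statements and refers to these papers for the proofs.

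We prove both parts without any of those results, and without a presentation of the maximal subgroups. The idea is to rewrite sequences of regular elements instead of words, merging two neighbours $a,b$ whenever $ab\R a$ or $ab\L b$. Overlapping merges agree up to passing a factor from one term to the next, so Newman's lemma gives a normal form (Theorem \ref{thm:nf}). Writing it in coordinates gives the first part (Theorems \ref{thm:wp} and \ref{thm:dec}). For the second part (Theorems \ref{thm:Green} and \ref{thm:Sch}) we count the terms of the normal form in each $\sJ$-class. Apart from textbook material, the only input is Easdown's theorem that $\ig{\cE}$ has no idempotents besides its generators.

Several ingredients are borrowed. The moves we call slides, the $\sD$-fingerprint, the contact graph and, for finite $\cE$, the conclusions of Theorem \ref{thm:nf} and Proposition \ref{pro:system} come from \cite{YDG}. Vertex groups and the map $\theta$ come from \cite{Do1}. Gould and Yang \cite{GY} applied Newman's lemma to the defining relations themselves for special biordered sets. Rewriting modulo an equivalence is a standard technique \cite{Hu}, and the normal form resembles that of Stallings for pregroups \cite{St}. The order used in Section \ref{sec:str} is a multiset order as in \cite{DM}. Our contribution is the rewriting system on regular elements, its confluence, and the counting argument.

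\section{Preliminaries}\label{sec:prelim}

\subsection{Standard tools}

We use the following facts about Green's relations in a semigroup $S$, and their left-right duals; see \cite[Chapter 2]{Ho} and \cite[Chapter 2]{CP}.
\begin{itemize}
\item[(G1)] $\sR$ is a left congruence and $\sL$ is a right congruence. In particular, if $a\L a'$, then $as\R a$ if and only if $a's\R a'$.
\item[(G2)] If $ast\R a$, then $as\R a$.
\item[(G3)] If a $\sD$-class contains a regular element, then all its elements are regular, and each of its $\sR$-classes and $\sL$-classes contains an idempotent.
\item[(G4)] For an $\sH$-class $H$, the maps $h\mapsto hs$ with $s\in S^1$ and $Hs\subseteq H$ form a simply transitive group of permutations of $H$, the \emph{\Sch group} $\Gamma_H$. Left multiplications give an isomorphic group.
\end{itemize}

In each regular $\sD$-class $D$ fix an idempotent $d$, and let $G=H_d$ be its maximal subgroup. List the $\sR$-classes and $\sL$-classes of $D$ as $R_i$ ($i\in I$) and $L_\lambda$ ($\lambda\in\Lambda$), and choose $p_i\in R_i\cap L_d$ and $q_\lambda\in R_d\cap L_\lambda$. By Green's lemma, $g\mapsto p_ig$, $g\mapsto gq_\lambda$ and
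$$
g\mapsto (i,g,\lambda):=p_igq_\lambda
$$
are bijections from $G$ onto $R_i\cap L_d$, $R_d\cap L_\lambda$ and $R_i\cap L_\lambda$, respectively. These are the usual Rees coordinates, and any choice of them will do. The group of a class called $D_k$ or $D'$ is written $G_k$ or $G'$, and likewise for the other data.

We also need \emph{Newman's lemma} \cite{Ne,Hu}. Suppose that a relation $\to$ has no infinite chains $u_1\to u_2\to\cdots$, and that whenever $u\to v$ and $u\to v'$, some element can be reached from both $v$ and $v'$ in zero or more steps. Then each class of the equivalence generated by $\to$ contains exactly one irreducible element.

\subsection{Basic properties of $\ig{\cE}$}

From now on $S=\ig{\cE}$. By Easdown's theorem \cite{Ea}, the natural map from $E$ to $S$ is an isomorphism of $\cE$ onto the biordered set of $S$. We therefore identify $E$ with the set of all idempotents of $S$. As noted in \cite{DGR},
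\begin{equation}\label{eq:basic}
ef\R e\quad\text{or}\quad ef\L f\qquad\text{for every basic pair }\{e,f\}.
\end{equation}
Indeed, if $ef=e$ or $fe=e$ then $efe=e$, and if $ef=f$ or $fe=f$ then $fef=f$.

The next two lemmas are classical, the first being due to FitzGerald \cite{FG}. We include their proofs.

\begin{lem}\label{lem:FG}
Every regular $a\in S$ is a product $f_1\cdots f_n$ of idempotents such that $f_1\cdots f_k\R a$ for all $k$.
\end{lem}

\begin{proof}
Write $a=e_1\cdots e_n$ with $e_k\in E$, and take $a'$ with $aa'a=a$ and $a'aa'=a'$. The elements $f_k=e_k\cdots e_na'e_1\cdots e_k$ are idempotent, and by induction $f_1\cdots f_k=aa'e_1\cdots e_k$. This lies in $aS$, and right multiplication by $e_{k+1}\cdots e_n$ takes it to $a$.
\end{proof}

\begin{lem}\label{lem:stable}
Let $\cE$ be finite. If $a$ is regular and $as\J a$, then $as\R a$.
\end{lem}

\begin{proof}
By (G1) and (G3) we may assume that $a$ is idempotent. Write $a=uasv$ with $u,v\in S^1$, and put $b=aua$ and $c=asva$. Then $bc=a$ in the monoid $aSa$, so all $c^nb^n$ are idempotent. Hence $c^kb^k=c^lb^l$ for some $k<l$. Multiplying by $b^k$ on the left and $c^k$ on the right gives $a=c^{l-k}b^{l-k}\in asS$.
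\end{proof}

\section{A normal form for $\ig{\cE}$}\label{sec:nf}

In this section $\cE$ may be infinite. Call a pair $(a,b)$ of regular elements \emph{fusible} if $ab\R a$ or $ab\L b$. The product of a fusible pair is regular.

\begin{lem}\label{lem:inv}
Whether $(a,b)$ is fusible depends only on the $\sL$-class of $a$ and the $\sR$-class of $b$.
\end{lem}

\begin{proof}
Let $a'\L a$. By (G1), $ab\R a$ is equivalent to $a'b\R a'$, and $ab\L a'b$. The argument for $b$ is dual.
\end{proof}

By a \emph{sequence} we mean a finite non-empty sequence of regular elements of $S$, and its \emph{value} is the product of its terms. Two operations preserve the value:
\begin{align*}
\text{\emph{fusion}:}&\quad (\dots,a,b,\dots)\to(\dots,ab,\dots), &&\text{if $(a,b)$ is fusible;}\\
\text{\emph{slide}:}&\quad (\dots,as,b,\dots)\leftrightarrow(\dots,a,sb,\dots), &&\text{if $s\in S$, $as\R a$, $sb\L b$.}
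\end{align*}
Let $\sim$ be the equivalence generated by slides. A sequence is \emph{reduced} if no fusion applies to it.

\begin{thm}\label{thm:nf}
Every element of $\ig{\cE}$ is the value of a reduced sequence. Two reduced sequences have the same value if and only if they are $\sim$-related.
\end{thm}

\begin{proof}
Every word over $E$ is a sequence, and fusions shorten sequences, so the first assertion holds. Only the direct implication of the second needs proof.

\emph{Step 1: if $u\sim u'$ and $u\to v$, then $u'\to v'$ for some $v'\sim v$.}
We may assume that $u,u'$ differ by one slide, between $(as,b)$ and $(a,sb)$. If the fusion involves neither of these two terms, the operations commute. If it involves both, note that $(as,b)$ is fusible exactly when $(a,sb)$ is, because $as\R a$ and $sb\L b$; the two fusions have the same result. If it involves just one, by symmetry let the other fused term $c$ be on the right. By Lemma \ref{lem:inv}, $(b,c)$ is fusible exactly when $(sb,c)$ is. The results $(as,bc)$ and $(a,sbc)$ differ by a slide, since $sbc\L bc$.

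\emph{Step 2: if $u\to v$ and $u\to v'$, then $v\sim v'$ or $v,v'$ fuse to a common sequence.}
Disjoint fusions commute, so consider $(a,b,c)\to(ab,c)$ and $(a,b,c)\to(a,bc)$. If $bc\R b$, then $(ab,c)$ is fusible because $abc\R ab$, and $(a,bc)$ is fusible by Lemma \ref{lem:inv}. Both fuse to $abc$. The case $ab\L b$ is dual. Otherwise $ab\R a$ and $bc\L c$, and then $(ab,c)\leftrightarrow(a,bc)$ is a slide.

\emph{Step 3: sequences with equal values are linked by fusions and their reversals.}
By Lemma \ref{lem:FG}, every sequence is obtained by fusions from a word over $E$. Two words with the same value are linked by the defining relations, and these are fusions by \eqref{eq:basic}.

Now consider the relation induced by fusion on $\sim$-classes. It shortens sequences, and by Step 1 any reduction of a class can be performed on any of its members. So Step 2 verifies the hypothesis of Newman's lemma. The classes of two reduced sequences with the same value are irreducible by Step 1 and equivalent by Step 3. Hence they coincide.
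\end{proof}

Slides preserve the length of a sequence and the $\sD$-class of each term. Thus the list $(D_1,\dots,D_m)$ of $\sD$-classes of the terms of a reduced sequence depends only on its value. It is called the \emph{$\sD$-fingerprint} of that value. In particular, a reduced sequence of length at least two has a non-regular value. It follows that a sequence is reduced exactly when no product of two or more consecutive terms is regular. So reduced sequences are precisely those given by the \emph{minimal r-factorisations} of \cite{YDG,Do1}.

\section{Gain graphs and the word problem for $\ig{\cE}$}\label{sec:wp}

Let $D$ be a regular $\sD$-class and $e\in E$. By (G1), $(i,g,\lambda)e\R(i,g,\lambda)$ if and only if $q_\lambda e\R q_\lambda$. In that case $q_\lambda e=\alpha q_\mu$ for unique $\alpha\in G$ and $\mu\in\Lambda$, and
\begin{equation}\label{eq:right}
(i,g,\lambda)e=(i,g\alpha,\mu)\qquad\text{for all } i,g.
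\end{equation}
Dually, $e(j,g,\lambda)\L(j,g,\lambda)$ if and only if $ep_j=p_i\beta$ for some $\beta\in G$ and $i\in I$, and then
\begin{equation}\label{eq:left}
e(j,g,\lambda)=(i,\beta g,\lambda)\qquad\text{for all } g,\lambda.
\end{equation}

Write $G^\partial$ for the group $G$ with its multiplication reversed. The \emph{contact graph} $\cA(D,D')$ of two regular $\sD$-classes has vertex set $\Lambda\times I'$. For each $e\in E$ and each pair of equalities $q_\lambda e=\alpha q_\mu$ and $ep'_j=p'_i\beta$ as above, it has an edge from $(\lambda,i)$ to $(\mu,j)$ with \emph{gain} $(\alpha,\beta^{-1})\in G\times G'^{\partial}$. An edge may be traversed backwards, with the inverse gain, and the gain of a walk is the product of the gains along it.

The gains of the closed walks at a vertex form its \emph{vertex group} $W_{(\lambda,i)}$. If some walk from $(\lambda,i)$ to $(\mu,j)$ has gain $\gamma$, then the gains of all such walks form the coset $W_{(\lambda,i)}\gamma$, as one sees by appending the given walk or its reverse.

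Elements with different $\sD$-fingerprints are distinct, so consider two elements
$$
\bu=(i_1,a_1,\lambda_1)\cdots(i_m,a_m,\lambda_m),\qquad
\bv=(j_1,b_1,\mu_1)\cdots(j_m,b_m,\mu_m),
$$
given by reduced sequences with the same $\sD$-fingerprint $(D_1,\dots,D_m)$. For $k<m$, let $W_k$ be the vertex group of $\cA(D_k,D_{k+1})$ at $(\lambda_k,i_{k+1})$. Let $\rho_k$ be the set of gains of the walks from this vertex to $(\mu_k,j_{k+1})$, so that $\rho_k$ is empty or a right coset of $W_k$.

\begin{pro}\label{pro:system}
We have $\bu=\bv$ if and only if $i_1=j_1$, $\lambda_m=\mu_m$, and the system
\begin{equation}\label{eq:system}
b_k=x_ka_ky_k\quad(1\leq k\leq m),\qquad (y_k,x_{k+1})\in\rho_k\quad(1\leq k<m)
\end{equation}
has a solution $x_k,y_k\in G_k$ with $x_1=1$ and $y_m=1$.
\end{pro}

\begin{proof}
By (G2) and its dual, a slide of $s=e_1\cdots e_n$ can be carried out one letter at a time. By \eqref{eq:right} and \eqref{eq:left}, sliding a letter between terms $k$ and $k+1$ means moving $(\lambda_k,i_{k+1})$ along an edge of $\cA(D_k,D_{k+1})$, with gain $(y,x)$ say, while replacing $a_k$ by $a_ky$ and $a_{k+1}$ by $xa_{k+1}$. No other coordinate changes, and every edge at $(\lambda_k,i_{k+1})$ can be used whatever the other coordinates are. Left and right multiplications commute, so a chain of slides amounts to an independent walk in each of the $m-1$ graphs. If the $k$th walk has gain $(y_k,x_{k+1})$, the net effect on $a_k$ is to replace it by $x_ka_ky_k$, where $x_1=1$ and $y_m=1$. Now apply Theorem \ref{thm:nf}.
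\end{proof}

The system can be solved from left to right, since $y_k=a_k^{-1}x_k^{-1}b_k$. For $X\subseteq G_1$, put $X_1=X$ and
\begin{equation}\label{eq:theta}
X_{k+1}=\big[(a_k^{-1}X_k^{-1}b_k\times G_{k+1})\cap\rho_k\big]\pi_2\qquad(1\leq k<m),
\end{equation}
where $\pi_2$ is the second projection. Define $(X,\bu,\bv)\theta=X_m$. By induction, $X_k$ is the set of values of $x_k$ allowed by $x_1\in X$ and the conditions in \eqref{eq:system} with index less than $k$. The last equation merely determines $y_m$. Hence:
\begin{itemize}
\item[($*$)] \eqref{eq:system} has a solution with $x_1\in X$ if and only if $(X,\bu,\bv)\theta\neq\es$. It has one with $x_1\in X$ and $y_m=1$ if and only if $b_ma_m^{-1}\in(X,\bu,\bv)\theta$.
\end{itemize}

\begin{rmk}
In \cite{Do1} the argument of $\theta$ is the set of values of $y_1$ rather than $x_1$. For $m\geq2$, the argument $A$ there corresponds to $X=b_1A^{-1}a_1^{-1}$ here. So $\{a_1^{-1}b_1\}$ becomes $\{1\}$, $G_1$ stays $G_1$, and right cosets become left cosets. Our convention, which is close to that of \cite{Do2}, also covers $m=1$.
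\end{rmk}

\emph{From now on $\cE$ is finite.} By (G3) there are then finitely many contact graphs, and each is finite. A vertex group is a homomorphic image of the fundamental group of a finite graph, so it is generated by one element for each edge outside a spanning tree of the component. Each maximal subgroup $G$ is generated by the finitely many elements $\alpha$ in \eqref{eq:right}. Indeed, for $g\in G$ we have $gq_\lambda\R q_\lambda$, so $gq_\lambda=q_\lambda e_1\cdots e_n$ with all $e_k\in E$, and applying these letters in turn gives $gq_\lambda=\alpha_1\cdots\alpha_nq_\lambda$. In algorithms, group elements are given as words in a fixed finite generating set, and subgroups by finite lists of generators.

As in \cite{Do1}, a subgroup of $G\times G'^\partial$ is \emph{tall} if it is $H\times G'^\partial$ for some finitely generated $H\leq G$. Consider the following properties of a subgroup $W\leq G\times G'^\partial$.
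\begin{itemize}
\item $\mathsf{RHP}$ (relative Howson property): $W\cap T$ is finitely generated for every tall $T$.
\item $\mathsf{eRHP}$: in addition, generators of $W\cap T$ can be computed from those of $T$.
\item $\mathsf{RCIP}$ (solvable relative coset intersection problem): given a tall $T$ and $s,t\in G\times G'^\partial$, one can decide whether $Ws\cap Tt$ is empty, and find an element of it if it is not.
\end{itemize}

\begin{thm}\label{thm:wp}
Let $\cE$ be finite, let $\bu,\bv$ be as above, and let $X$ be a left coset of a subgroup $L\leq G_1$.
\begin{itemize}
\item[(1)] $\bu=\bv$ if and only if $i_1=j_1$, $\lambda_m=\mu_m$ and $b_ma_m^{-1}\in(\{1\},\bu,\bv)\theta$.
\item[(2)] $(X,\bu,\bv)\theta$ is empty or a left coset $zM$ of a subgroup $M\leq G_m$.
\item[(3)] If $L$ is finitely generated and every $W_k$ has $\mathsf{RHP}$, then $M$ is finitely generated. If every $W_k$ has $\mathsf{eRHP}$ and $\mathsf{RCIP}$, then from $\bu$, $\bv$, generators of $L$ and an element of $X$ one can decide which case of (2) occurs, and compute $z$ and generators of $M$.
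\end{itemize}
\end{thm}

\begin{proof}
Part (1) is Proposition \ref{pro:system} combined with ($*$). For the rest, suppose that $X_k=z_kM_k$ is a left coset, and put $T=a_k^{-1}M_ka_k\times G_{k+1}^\partial$. The intersection in \eqref{eq:theta} is
$$
T\,(a_k^{-1}z_k^{-1}b_k,1)\cap\rho_k ,
$$
which is empty or a right coset of $T\cap W_k$. In the latter case its projection $X_{k+1}$ is a right coset of $M_{k+1}=(T\cap W_k)\pi_2$ in $G_{k+1}^\partial$, that is, a left coset in $G_{k+1}$. If $M_k$ is finitely generated then $T$ is tall, so $\mathsf{RHP}$ makes $M_{k+1}$ finitely generated and $\mathsf{eRHP}$ computes its generators. A search in the contact graph finds an element of $\rho_k$ if there is one, and $\mathsf{RCIP}$ then either finds $z_{k+1}$ or shows that $X_{k+1}$ is empty. Induction on $k$ proves (2) and (3).
\end{proof}

\begin{thm}\label{thm:dec}
Let $\cE$ be a finite biordered set. Suppose that $W_{(\lambda,i)}$ has $\mathsf{eRHP}$ and $\mathsf{RCIP}$ for each vertex $(\lambda,i)$ of a contact graph such that some product $(i',g,\lambda)(i,g',\lambda')$ is non-regular. Suppose also that membership in finitely generated subgroups is decidable in every maximal subgroup of $\ig{\cE}$. Then $\ig{\cE}$ has decidable word problem.
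\end{thm}

\begin{proof}
The coordinates of the elements of $E$ and the rules \eqref{eq:right} and \eqref{eq:left} form a finite table, which we build into the algorithm. Given a word, start with its sequence of letters, and store each term both as a word and as a triple. To test whether $ab\R a$ for neighbouring terms, apply the letters of $b$ in turn to the triple of $a$. By (G2), $ab\R a$ holds exactly when \eqref{eq:right} applies at every step, and we then obtain the triple of $ab$. The test for $ab\L b$ is dual. So we can fuse until the sequence is reduced.

Do this for both input words. If the $\sD$-fingerprints differ, so do the elements. Otherwise we have $\bu,\bv$ as above. Products of neighbouring terms of a reduced sequence are non-regular, so the hypothesis applies to every $W_k$, and Theorem \ref{thm:wp}(3) computes $(\{1\},\bu,\bv)\theta$. If this set is empty then $\bu\neq\bv$. If it is $zM$, it remains by Theorem \ref{thm:wp}(1) to test whether $i_1=j_1$, $\lambda_m=\mu_m$ and $z^{-1}b_ma_m^{-1}\in M$.
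\end{proof}

\begin{rmk}
The table, and with it the contact graphs and generators of the vertex groups, can also be computed from $\cE$. The restrictions of $\sR,\sL,\sD$ to $E$ can be read off from $\cE$ \cite[Lemma 3.1]{DGR}. So can the cases in which \eqref{eq:right} applies: for $e,f\in E$ we have $fe\R f$ if and only if $eh=h$ for some idempotent $h\L f$ (cf.\ \cite[Proposition 2.2]{DGR}). Indeed, if $fes=f$ take $h=esf$; conversely, $feh=fh=f$. The same goes for \eqref{eq:left}. All remaining data are then known to exist and can be found by exhaustive search, because equality, $\sR$ and $\sL$ are recursively enumerable in a finitely presented semigroup.
\end{rmk}

\section{The structure of $\ig{\cE}$: Green's relations and \Sch groups}\label{sec:str}

Number the $\sJ$-classes that contain idempotents as $J_1,\dots,J_n$, so that a class strictly below another in the $\sJ$-order has the smaller index. For $\bx\in S$, let $\nu(\bx)$ be the $n$-tuple whose $k$th entry counts the terms in $J_k$ of a reduced sequence for $\bx$. It depends only on the $\sD$-fingerprint. We compare these tuples lexicographically.

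\begin{lem}\label{lem:count}
Let $(r_1,\dots,r_m)$ be a reduced sequence for $\bx$, and let $e\in E$. If $r_me\R r_m$, then $(r_1,\dots,r_{m-1},r_me)$ is a reduced sequence for $\bx e$ and $\nu(\bx e)=\nu(\bx)$. Otherwise $\nu(\bx e)>\nu(\bx)$. The dual statement holds for $e\bx$.
\end{lem}

\begin{proof}
The first case follows from Lemma \ref{lem:inv}. In the second, put $r_{m+1}=e$ and $c_j=r_j\cdots r_{m+1}$. For $j\leq m$ the product $r_jr_{j+1}$ is not $\sR$-related to $r_j$, so by (G2) neither is $c_j$. Let $k\leq m+1$ be least with $c_k\L e$. If $k>1$, then $r_{k-1}c_k=c_{k-1}$ is neither $\sR$-related to $r_{k-1}$ nor $\sL$-related to $c_k$. Thus $(r_1,\dots,r_{k-1},c_k)$ is a reduced sequence for $\bx e$.

This sequence has gained one term in the $\sJ$-class of $e$ and lost the terms $r_j$ with $k\leq j\leq m$. For these $j$ we have $c_j\L e$, so $r_j$ is $\sJ$-above $e$. It is strictly above, since otherwise $c_j\J r_j$, and Lemma \ref{lem:stable} would give $c_j\R r_j$. Hence the first entry of $\nu$ to change goes up.
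\end{proof}

\begin{thm}\label{thm:Green}
Let $\cE$ be finite.
\begin{itemize}
\item[(1)] $\sD=\sJ$ in $\ig{\cE}$. If $(r_1,\dots,r_m)$ is a reduced sequence for $\bx$, then
$$
R_\bx=\{r_1\cdots r_{m-1}r:\ r\R r_m\},\qquad L_\bx=\{rr_2\cdots r_m:\ r\L r_1\}.
$$
All these products are reduced, so $\sD$-related elements have the same $\sD$-fingerprint.
\item[(2)] For $\bu,\bv$ as in Section \ref{sec:wp},
\begin{align*}
\bu\R\bv &\iff i_1=j_1\text{ and }(\{1\},\bu,\bv)\theta\neq\es,\\
\bu\L\bv &\iff \lambda_m=\mu_m\text{ and }b_ma_m^{-1}\in(G_1,\bu,\bv)\theta,\\
\bu\D\bv &\iff (G_1,\bu,\bv)\theta\neq\es.
\end{align*}
\end{itemize}
\end{thm}

\begin{proof}
(1) Suppose that $s\bx t\J\bx$, where $s,t\in S^1$. By Lemma \ref{lem:count}, multiplication on either side never lowers $\nu$, so
$$
\nu(\bx)\leq\nu(\bx t)\leq\nu(s\bx t)\leq\nu(\bx).
$$
Therefore the first case of that lemma occurs at every letter of $t$, and its dual at every letter of $s$. This gives $r_mt\R r_m$, hence $\bx t\R\bx$, and dually $s\bx t\L\bx t$. So $\sJ=\sD$. Taking $s=1$ shows that each element of $R_\bx$ has the stated form. The converse follows from (G1), and the products are reduced by Lemma \ref{lem:inv}. The description of $L_\bx$ is dual.

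(2) By (1), we run through $R_\bu$ by changing $\lambda_m$ arbitrarily and multiplying $a_m$ on the right by an arbitrary element of $G_m$. This does not affect the sets $\rho_k$. So $\bu\R\bv$ is characterised by Proposition \ref{pro:system} with the conditions $\lambda_m=\mu_m$ and $y_m=1$ deleted. For $\sL$ we delete $i_1=j_1$ and $x_1=1$ instead, and for $\sD=\sR\circ\sL$ we delete all four. Now apply ($*$).
\end{proof}

\begin{thm}\label{thm:Sch}
Let $\cE$ be finite, and let $\bx=(i_1,a_1,\lambda_1)\cdots(i_m,a_m,\lambda_m)$ be a reduced product with $\sD$-fingerprint $(D_1,\dots,D_m)$. Put
$$
K=(G_1,\bx,\bx)\theta,\qquad N=(\{1\},\bx,\bx)\theta .
$$
Then $N\trianglelefteq K\leq G_m$ and $\Gamma_{H_\bx}\cong K/N$.
\end{thm}

\begin{proof}
For $g\in G_m$, let $\bx_g$ be obtained from $\bx$ by replacing $a_m$ with $ga_m$. The recursion \eqref{eq:theta} does not involve the last group coordinate, so Theorems \ref{thm:wp}(1) and \ref{thm:Green} give
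$$
\bx_g=\bx\iff g\in N,\qquad \bx_g\L\bx\iff g\in K,\qquad H_\bx=\{\bx_g:\ g\in K\}.
$$
By Theorem \ref{thm:wp}(2), $K$ is a coset. It contains $1$, so it is a subgroup.

Let $q=q_{\lambda_m}$ and $h\in K$. As $a_mq\R ha_mq$, there is $t_h\in S^1$ with $a_mqt_h=ha_mq$. The last factor of $\bx_g$ is $p_{i_m}ga_mq$, so
$$
\bx_gt_h=\bx_{gh}\qquad\text{for all }g\in K.
$$
Thus sending $h$ to right multiplication by $t_h$ is a homomorphism $K\to\Gamma_{H_\bx}$ whose image is transitive on $H_\bx$. Since $\Gamma_{H_\bx}$ is simply transitive, this homomorphism is onto, and its kernel is $\{h\in K:\ \bx_h=\bx\}=N$.
\end{proof}

Recall that a \emph{divisor} of a group is a quotient of one of its subgroups. Theorem \ref{thm:Sch}, its left-right dual and (G4) give the following.

\begin{cor}\label{cor:div}
Let $\cE$ be finite. If $\bx\in\ig{\cE}$ has $\sD$-fingerprint $(D_1,\dots,D_m)$, then $\Gamma_{H_\bx}$ is a divisor of both $G_1$ and $G_m$. In particular, every \Sch group of $\ig{\cE}$ divides a maximal subgroup.
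\end{cor}

\section{An open problem}\label{sec:prob}

Theorem \ref{thm:nf} and Proposition \ref{pro:system} were proved without any finiteness assumption. Lemma \ref{lem:count}, on the other hand, rests on Lemma \ref{lem:stable}, whose conclusion fails in the bicyclic monoid. Our method therefore leaves the following undecided.

\begin{que}
Does Corollary \ref{cor:div} hold for every infinite biordered set?
\end{que}

\end{document}
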